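\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Can}{2^{\N}}
\newcommand{\K}{\mathcal K}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\Su}{\mathsf S}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bP}{\boldsymbol\Pi}
\newcommand{\bD}{\boldsymbol\Delta}

\begin{document}
\title[Beyond the abyss]{A hierarchy beyond the abyss in Kleene's computability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders showed that basic operations on cliquish, Baire, semi-continuous, and bounded variation functions are computable in Kleene's quantifier $\exists^3$ but in none of the comprehension functionals $\Su^2_k$. We determine how these operations compare. Of the eight operations in his theorem on cliquish functions, six are equivalent to $\exists^3$, while the other two are not. The supremum functionals for bounded variation, upper semi-continuous, Baire~1, and Baire~2 functions form a strictly increasing chain. In particular, the emptiness test $\Omega_C$ for closed sets is not computable from the test $\Omega_b$ for sets with at most one element, which answers a question of Normann and Sanders. In Solovay's model the chain continues strictly through all Baire classes, whereas under $V=L$ it reaches $\exists^3$ at Baire class~2.
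\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and overview}
Kleene's schemes S1--S9 allow one to ask how hard an operation of real analysis is when its input is a function given without a code. Sanders \cite{abyss} found that the answer is very sensitive to the function class. Suprema and points of continuity of quasi-continuous functions are computable in $\exists^2$. For cliquish functions, they are computable in $\exists^3$ but in none of the functionals $\Su^2_k$ deciding $\Sigma^1_k$-formulas \cite[Theorem 2.5]{abyss}. He proved similar results for Baire, upper semi-continuous (usco), and bounded variation ($BV$) functions, and called the gap an \emph{abyss}.

The lower bound behind these theorems is always the same: the operation yields a real outside a given countable set. This does not tell us which of the operations reach $\exists^3$, or whether they differ from one another. We address both questions.

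Write $\Phi\le\Psi$ if $\Phi$ is computable in $\Psi$ and $\exists^2$, and use $<$ and $\equiv$ accordingly. Let $\Sup_\Gamma$ be the supremum functional for the function class $\Gamma$, and let $B_\alpha$ be Baire class $\alpha$.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item Given $\exists^2$, each of the operations \textup{(a)--(f)} on cliquish functions in \cite[Theorem 2.5]{abyss} is equivalent to $\exists^3$. The remaining operations \textup{(g)} and \textup{(h)} have a realiser that does not even compute $\Sup_{BV}$.
\item Provably in $\ZFC$, we have
\[
\exists^2<\Sup_{BV}<\Sup_{\mathrm{usco}}<\Sup_{B_1}<\Sup_{B_2}\le\Sup_{\mathrm{cliquish}}\equiv\exists^3 .
\]
\item If $V=L$, then $\Sup_{B_2}\equiv\exists^3$. In Solovay's model, the sequence $(\Sup_{B_\alpha})_{1\le\alpha<\omega_1}$ is strictly increasing, and hence strictly below $\exists^3$.
\end{enumerate}
\end{thm}

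Thus, assuming the consistency of an inaccessible cardinal, $\ZFC$ does not decide whether the one non-strict inequality in (2) is strict.

The closest earlier work is by Normann and Sanders. They showed that $\Sup_{BV}$ is equivalent to the emptiness test $\Omega_b$ for sets with at most one element \cite{basic}, and that $\Sup_{\mathrm{usco}}$ is equivalent to the test $\Omega_C$ for closed sets \cite{open}. They proved that $\Omega_C$ and $\exists^2$ compute only hyperarithmetical reals, so that $\Omega_C<\exists^3$. Whether $\Omega_b\equiv\Omega_C$ is posed as an open problem in \cite{open}. More recently they studied the test $\Omega_{\bD}$ for sets that are both $F_\sigma$ and $G_\delta$ \cite{ambi}. The core of this paper is the pair of separations
\[
\Omega_b<\Omega_C<\Omega_{\bD}
\]
and their continuation through the Borel hierarchy in Solovay's model.

Some parts of Theorem \ref{main} are closer to known results. The inequality $\exists^2<\Sup_{BV}$ is in \cite{abyss}. The step from $B_1$ to $B_2$ extends the hyperarithmetical bound just mentioned, and the collapse under $V=L$ adapts an argument from \cite{unc}. Supremum functionals equivalent to $\exists^3$ were found in \cite{wild} for seven other weak continuity notions. Further debts are recorded where they occur.

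\subsection{Preliminaries and definitions}

\subsubsection{Kleene's computability theory}\label{trees}
We work in $\ZFC$ with the schemes S1--S9 \cite{kleene,LN}. As in \cite{basic,open}, an oracle of type 3 may be partial. A call to it converges only if its argument is total and belongs to its domain. In a reduction $\Phi\le\Psi$, nothing is required outside the domain of $\Phi$.

Fix an oracle $\Phi$ of type 3. We consider computations whose type 2 arguments are $\exists^2$ and the characteristic function of a set $X\subseteq\Can$, the \emph{input}. Subcomputations then acquire new arguments of types 0 and 1 only. A \emph{node} $c$ is an index together with a finite list of arguments of types 0 and 1, coded as an element of $\N^\N$. We write $c[X]$ for its value on input $X$. Every well-formed node has one of the following forms.
\begin{itemize}
\item[(C1)] It returns a value that does not depend on $X$ (S1--S3, S7).
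\item[(C2)] It calls a node $c'$, obtains a value $u$, then calls a node $c''_u$ and returns the value of that node (S4--S6 and S9, where $c'$ may be trivial).
\item[(C3)] It calls nodes $c_n$ for all $n\in\N$ and returns $J(\lambda n.c_n[X])$, where $J$ is $\exists^2$ or the characteristic function of $X$ (S8).
\item[(C4)] It calls nodes $c_y$ for all $y\in\N^\N$ and returns $\Phi(\lambda y.c_y[X])$ (S8).
\end{itemize}
The form of $c$ and the nodes $c',c''_u,c_n,c_y$ are recursive in $c$ and $u,n,y$, independently of $X$. Convergence is defined inductively, so no infinite chain of calls starts at a convergent node. Our negative results use only this description of computation trees. See \cite[\S5]{open} for the equivalent formulation by fixed point operators.

\subsubsection{Structure and supremum functionals}
For a class $\Gamma$ of subsets of $\Can$, the functional $\Omega_\Gamma$ is defined at $F:\N^\N\to\N$ when $\{y\in\Can:F(y)\ne0\}$ belongs to $\Gamma$. It returns $0$ if this set is empty and $1$ otherwise. We obtain $\Omega_b$, $\Omega_C$, and $\Omega_{\bD}$ from the sets with at most one element, the closed sets, and the $\bD^0_2$ sets. The class of all sets gives a functional equivalent to $\exists^3$. We write $\Su^2$ for the Suslin functional $\Su^2_1$.

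For a class $\Gamma$ of functions $f:[0,1]\to[0,1]$, the functional $\Sup_\Gamma$ decides whether $\sup_{x\in[a,b]}f(x)>r$, for $f\in\Gamma$, $0\le a\le b\le1$, and $r\in\Q$. Given $\exists^2$, this is the same as computing the supremum. The class $B_\alpha$ consists of the $\bS^0_{\alpha+1}$-measurable functions. For finite $\alpha$, this agrees with the definition by iterated pointwise limits \cite[\S24]{kechris}. No representation of $f$ is supplied, but see Remark \ref{rep}.

Let $h:\Can\to[0,1]$ be the usual homeomorphism onto the middle-third set. The next two lemmas are essentially in \cite{unc,basic,open}.

\begin{lem}\label{least}
Given a linear order $\prec$ on $\Can$ as an oracle, $\Omega_b$ decides emptiness for all sets $X$ that are well-ordered by $\prec$.
\end{lem}
\begin{proof}
Define $T$ by the recursion theorem. Put $T(y)=0$ if $y\notin X$, and otherwise $T(y)=1-\Omega_b(\{z\prec y:T(z)=1\})$. By induction along $X$, the function $T$ is total and takes the value $1$ exactly at the least element of $X$, if there is one. Now apply $\Omega_b$ to $T$.
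\end{proof}

\begin{lem}\label{dict}
We have $\Sup_{BV}\equiv\Omega_b$ and $\Sup_{\mathrm{usco}}\equiv\Omega_C$. Moreover, we have $\Omega_{\bD}\le\Sup_{B_1}\le\Omega_{\bS^0_2}$ and $\Omega_{\bD^0_{\alpha+1}}\le\Sup_{B_\alpha}\le\Omega_{\bP^0_{\alpha+1}}$ for $1\le\alpha<\omega_1$.
\end{lem}
\begin{proof}
For the lower bounds on $\Sup_\Gamma$, use the characteristic function of $h(X)$. For the upper bounds, test the sets $A_k=\{x\in[a,b]:f(x)\ge r+1/k\}$ or their union, pulled back to $\Can$ by binary expansion. The sets $A_k$ are closed for usco $f$ and $\bP^0_{\alpha+1}$ for $f\in B_\alpha$. Their union is $F_\sigma$ for $f\in B_1$.

For $f\in BV$, first check whether $f(q)>r$ for a rational $q\in(a,b)$. If not, all one-sided limits of $f$ from within $(a,b)$ are at most $r$. Hence each $A_k$ is finite, and Lemma \ref{least} applies with the lexicographic order.
\end{proof}

\subsubsection{Some definitions and classical results}\label{classical}
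A function $f$ is \emph{cliquish} if for every $\varepsilon>0$, every non-empty open set has a non-empty open subset on which $f$ oscillates by less than $\varepsilon$. It is \emph{quasi-continuous} if for every $\varepsilon>0$, every neighbourhood of a point $x$ has a non-empty open subset on which $f$ is within $\varepsilon$ of $f(x)$. The set of its points of continuity is $C_f$. A set is \emph{discrete} if all its points are isolated in it. A discrete subset of $\Can$ is countable, $\bD^0_2$, and nowhere dense.

We use the following results; see \cite[8.41, 19.1, 21.6]{kechris} and \cite[\S4D, \S4F]{mos}.
\begin{itemize}
\item Analytic sets have the Baire property. A subset of a product of two Polish spaces with the Baire property is comeagre if and only if comeagre many of its sections are (Kuratowski--Ulam).
\item If $T$ is a non-empty perfect Polish space and $R\subseteq T^2$ is comeagre, then there is a Cantor set $P\subseteq T$ with $(s,t)\in R$ for all distinct $s,t\in P$ (Mycielski).
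\item The class $\Sigma^1_1$ is closed under the quantifier $\forall y\in\Delta^1_1(w)$ (Kleene).
\item Every non-empty $F_\sigma$ subset of $\Can$ that is $\Delta^1_1(w)$ has a $\Delta^1_1(w)$ element (the basis theorem for $\sigma$-compact sets).
\end{itemize}

\section{Main results}
We treat cliquish functions in Section \ref{cliq}. Section \ref{tools} develops the method used for the separations. We apply it to $BV$ and usco functions in Section \ref{sep} and to the Baire classes in Section \ref{baire}.

\subsection{Cliquish functions}\label{cliq}
The following are items (a)--(f) of \cite[Theorem 2.5]{abyss}. The function is the only input: we do not treat the variant in which its oscillation function is supplied as well.

\begin{thm}\label{six}
Given $\exists^2$, any functional that produces one of the following for all cliquish $f:[0,1]\to[0,1]$ computes $\exists^3$.
\begin{itemize}
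\item[(a)] A point of $C_f$.
\item[(b)] The suprema of $f$ on closed intervals.
\item[(c)] Rational open intervals $I_{n,m}$ with $C_f=\bigcap_n\bigcup_m I_{n,m}$.
\item[(d)] Two quasi-continuous functions with sum $f$.
\item[(e)] A modulus of continuity $M$: for $x\in C_f$, if $|x-y|<2^{-M(x,k)}$, then $|f(x)-f(y)|<2^{-k}$.
\item[(f)] A modulus of cliquishness $M$: the value $M(x,k,N)$ is a non-empty rational open interval within $B(x,2^{-N})$ on which any two values of $f$ differ by less than $2^{-k}$.
\end{itemize}
It suffices that the functional works for the characteristic functions of sets whose closure has measure zero.
\end{thm}

As noted in \cite[\S2.1]{abyss}, $\exists^3$ computes a functional of each kind, so this lower bound is optimal. The proof uses extensionality in the manner of Grilliot's trick \cite{grilliot}.

\begin{proof}
Let $X\subseteq\Can$ be arbitrary; we decide whether $X=\emptyset$. For a non-degenerate closed interval $I\subseteq[0,1]$, let $X_I$ be the affine copy of $h(X)$ in $I$. We use characteristic functions $f$ of sets $X_I$, or of sets $\bigcup_nX_{I_n}$ where the intervals $I_n$ converge to a point. These sets have null closure, so $f$ vanishes on a dense open set and is cliquish. We compute $f$ from $X$ and $\exists^2$, using fixed codes for the values $0$ and $1$. Thus, if $X=\emptyset$, then $f$ is one fixed object $\mathbf 0$, also at the level of codes.

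For (b), take the supremum of the characteristic function of $X_{[0,1]}$.

For (a), let $\Phi$ be the functional and put $z=\Phi(\mathbf 0)$. Compute intervals $I_n\subseteq[0,1]\setminus\{z\}$ converging to $z$, and let $f$ be the characteristic function of $\bigcup_nX_{I_n}$. If $X=\emptyset$, then $\Phi(f)=z$. Otherwise $f$ is discontinuous at $z$, so $\Phi(f)\ne z$. The functional $\exists^2$ decides which case holds.

For (c), use the same construction with $z=1/2$ and read off whether $z\in C_f$.

For (d), $\exists^2$ computes a common point of continuity of two quasi-continuous functions \cite[proof of Theorem 2.5]{abyss}. This gives a functional as in (a).

For (e), let $m$ be the value at $(0,1)$ of the modulus returned for $\mathbf 0$. Choose $I\subseteq(0,2^{-m})$ and let $f$ be the characteristic function of $X_I$. Then $0\in C_f$, and the modulus returned for $f$ has value $m$ at $(0,1)$ if and only if $X=\emptyset$.

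For (f), let $U$ be the interval at $(1/2,1,2)$ of the modulus returned for $\mathbf 0$. Choose $I\subseteq U$ and let $f$ be the characteristic function of $X_I$. If $X\ne\emptyset$, then $f$ takes both values $0$ and $1$ on $U$. Hence the modulus returned for $f$ gives $U$ at $(1/2,1,2)$ if and only if $X=\emptyset$.
\end{proof}

Item (h) of \cite[Theorem 2.5]{abyss} asks, for Riemann integrable $f:[0,1]\to[0,1]$, for a point $x$ at which $t\mapsto\int_0^tf$ has derivative $f(x)$. Item (g) asks for a zero of $f$ when $\int_0^1f=0$, and is a special case. These two items behave differently from the others. The construction below follows the idea behind the countably based realisers for the Baire category theorem in \cite{bct}.

\begin{thm}\label{two}
There is a functional $\Lambda$ satisfying \textup{(g)} and \textup{(h)} with $\Omega_b\not\le\Lambda$.
\end{thm}
\begin{proof}
Fix a choice function selecting a point of $(0,1)$ outside each meagre set, and fix a code for each real. For Riemann integrable $f$, put
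\[
o(x)=\limsup_{q\to x,\ q\in\Q}|f(q)-f(x)|.
\]
The set $\{x:o(x)\ge1/n\}$ is nowhere dense, as it lies in the closed null set where $f$ has oscillation at least $1/n$. If $o(x)=0$, then $x$ is as in (h), because Riemann sums may be taken with rational tags.

By recursion on $\beta$, let $A_n^\beta$ be the closure of $\{x_\gamma:\gamma<\beta,\ o(x_\gamma)\ge1/n\}$, and let $x_\beta$ be the selected point outside $\bigcup_nA^\beta_n$. If $o(x_\beta)=0$, stop and put $\Lambda(f)=x_\beta$. Otherwise some $A_n^{\beta+1}$ properly contains $A_n^\beta$. An increasing $\omega_1$-sequence of closed sets is eventually constant, so the process stops at a countable stage. Hence $\Lambda(f)$ is determined, among Riemann integrable functions, by the values of $f$ at countably many points: the rationals and the $x_\gamma$.

We claim that for every node $c$ converging on $\emptyset$ with oracle $\Lambda$, there is a countable set $N_c$ such that $c[X]=c[\emptyset]$ whenever $X\cap N_c=\emptyset$ and $c$ converges on $X$. This follows by induction on the computation. In (C2) and (C3), take the union of the sets for the nodes called, adding the point $\lambda n.c_n[\emptyset]$ in (C3). In (C4), take the union of the sets $N_{c_y}$ for countably many $y$ that determine the answer of $\Lambda$. So $c$ cannot distinguish $\emptyset$ from a singleton outside $N_c$.
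\end{proof}

\subsection{Computations on Borel sets}\label{tools}
The argument just given breaks down for $\Omega_b$, since the answer `empty' depends on uncountably many values. We replace it by a Baire category argument, which needs three tools. The first bounds the complexity of computations.

\begin{lem}\label{analytic}
Let the oracle be $\Omega_\Gamma$ with $\Gamma\subseteq\bS^0_2$. Let $(X_z)_{z\in\N^\N}$ be a family of inputs such that the relation $x\in X_z$ is $\Delta^1_1(a)$. There is a $\Sigma^1_1(a)$ relation $R$ such that, whenever $c$ converges on $X_z$,
\[
R(c,z,v)\leftrightarrow c[X_z]=v.
\]
\end{lem}
\begin{proof}
A \emph{certificate} for $z$ is a countable set $H$ of pairs $(c,v)$, each of which satisfies the clause for the form of $c$:
\begin{itemize}
\item[(C1)] $v$ is the prescribed value;
\item[(C2)] $(c',u)\in H$ and $(c''_u,v)\in H$ for some $u$;
\item[(C3)] there is $g\in\N^\N$ with $J(g)=v$ and $(c_n,g(n))\in H$ for all $n$;
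\item[(C4)] either $v=1$ and $(c_y,u)\in H$ for some $y\in\Can$ and $u\ne0$, or $v=0$ and $(c_y,0)\in H$ for all $y\in\Can\cap\Delta^1_1(a,z,c)$.
\end{itemize}
Let $R(c,z,v)$ say that some certificate for $z$ contains $(c,v)$. Coding $H$ by an enumeration, we see that $R$ is $\Sigma^1_1(a)$.

Each clause asks for only countably many pairs. So if $c[X_z]=v$, we obtain a certificate by closing $\{(c,v)\}$ under these requests, using true values throughout.

Conversely, we show by induction on the convergent computation of $c$ that a certificate $H$ containing $(c,v)$ has $v=c[X_z]$. This is immediate except in (C4) with $v=0$. In that case, by the induction hypothesis and the previous paragraph, both $Y=\{y\in\Can:c_y[X_z]\ne0\}$ and its complement are $\Sigma^1_1(a,z,c)$. Since $c$ converges, $Y$ is $F_\sigma$. If $Y$ were non-empty, it would contain some $y\in\Delta^1_1(a,z,c)$. Then $(c_y,0)\in H$, contrary to the induction hypothesis.
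\end{proof}

By Borel isomorphism, the lemma gives an analytic $R$ for any Borel family of inputs indexed by a Borel subset of a Polish space.

The second tool produces many disjoint inputs. The first step of its proof is familiar from Solecki's work on ideals generated by closed sets \cite{solecki}. Let $\mathbf K$ be the space of compact subsets of $\Can$ with the Vietoris topology. Suppose $Z$ is Polish and $z\mapsto L_z$ and $z\mapsto K^i_z$, for $i\in\N$, are continuous maps from $Z$ to $\mathbf K$. Put $K_z=\bigcup_iK^i_z$. Call $A\subseteq Z$ \emph{small} if a single meagre set meets $K_z$ for every $z\in A$. The small sets form a $\sigma$-ideal. A set $A$ is not small if and only if every comeagre set contains $K_z$ for some $z\in A$.

\begin{lem}\label{disjoint}
Let $A\subseteq Z$ be analytic and not small. Suppose that $K_z$ is non-empty and meagre and $L_z$ is nowhere dense for all $z\in A$. Then there is a continuous map $t\mapsto z(t)$ from $\Can$ to $A$ such that
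\[
K_{z(s)}\cap(K_{z(t)}\cup L_{z(t)})=\emptyset\quad\text{for all }s\ne t.
\]
\end{lem}
\begin{proof}
Let $\varphi:\N^\N\to A$ be a continuous surjection. Delete from $\N^\N$ all basic open sets with small image. The remainder $T$ is closed and non-empty, and no non-empty relatively open subset of $T$ has small image. Singletons of $A$ are small, so $T$ is perfect.

If $F\subseteq\Can$ is closed and nowhere dense, then $\{s\in T:K^i_{\varphi(s)}\cap F\ne\emptyset\}$ is closed and has small image. It is therefore nowhere dense in $T$. It follows that, for all $i,j$, the closed relation
\[
\{(s,t)\in T^2:K^i_{\varphi(s)}\cap(K^j_{\varphi(t)}\cup L_{\varphi(t)})\ne\emptyset\}
\]
has a nowhere dense section for each $t$, and so is meagre. Mycielski's theorem gives a Cantor set in $T$ whose pairs of distinct points avoid all these relations. Restrict $\varphi$ to this Cantor set.
\end{proof}

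The third tool is a way of replacing each point of an input by a whole set. For the rest of this section, $\K$ is either the class of closed subsets or the class of discrete subsets of $\Can$.

\begin{defi}
Adjoin an isolated point $*$ to $\Can$. A \emph{substitution} is a map
\[
\tau(E)=\pi^{-1}(E\cup\{*\})\qquad(E\subseteq\Can),
\]
where $W\subseteq\Can$ is Borel and $\pi:W\to\Can\cup\{*\}$ is Borel. In the closed case, $\tau$ is \emph{admissible} if $\pi$ is continuous and $W$ is compact. In the discrete case, $\tau$ is \emph{admissible} if $\pi$ is continuous and all its fibres are discrete.
\end{defi}

Thus $\tau(E)$ consists of the fixed part $\tau(\emptyset)$ together with one fibre for each point of $E$. Note that $\tau(\Can)=W$, and that $\tau$ commutes with unions and intersections of non-empty families. We write $\sigma\tau$ for the composite $E\mapsto\sigma(\tau(E))$.

A \emph{presentation} of $E\in\K$ is a sequence $p=(L_p,K^0_p,K^1_p,\dots)$ in $\mathbf K$, as follows. In the closed case, all its terms equal $E$. In the discrete case, each $K^i_p$ has at most one point, $K_p=E$, and $L_p$ is the closure of $E$. The presentations form a Borel set. We write $E_p$ for the set presented by $p$.

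Finally, we write $E\sqsubseteq G$ if $E$ is contained in a $\sigma$-compact subset of $G$. For $E\in\K$ this is just inclusion, but the distinction will matter in Section \ref{baire}.

\begin{lem}\label{subst}\leavevmode
\begin{itemize}
\item[(i)] Admissible substitutions map $\K$ into $\K$, include the identity, and are closed under composition.
\item[(ii)] For admissible $\tau_0,\tau_1,\dots$ there are $E_0,E_1,\ldots\in\K$ with $E_n=\tau_n(E_{n+1})$ for all $n$.
\item[(iii)] Let $A$ be an analytic set of pairs $(p,y)$, where $p$ presents a non-empty set and $y\in\Can$. Suppose $A$ is not small, and let $G$ be comeagre. Then there are an admissible $\tau$ and a continuous map $t\mapsto(p_t,y_t)$ from $\Can$ to $A$ with
\[
\tau(\emptyset)=\emptyset,\qquad\tau(\{t\})=E_{p_t}\ \text{ for all }t,\qquad\tau(\Can)\sqsubseteq G.
\]
\end{itemize}
\end{lem}
\begin{proof}
(i) Composing substitutions amounts to composing the maps $\pi$, with $*$ sent to $*$. In the closed case, the claims are clear. In the discrete case, they hold because the preimage of a discrete set under a continuous map with discrete fibres is discrete.

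(ii) In the closed case, put $E_n=\bigcap_{m\ge n}\tau_n\cdots\tau_m(\Can)$. In the discrete case, put $E_n=\bigcup_{m\ge n}\tau_n\cdots\tau_m(\emptyset)$. These families are monotone in $m$, so $E_n=\tau_n(E_{n+1})$. It remains to check discreteness in the second case. The set $\tau_n\cdots\tau_m(\emptyset)$ is the fibre of $*$ for an admissible substitution. It is therefore discrete and relatively open in $\tau_n\cdots\tau_m(\Can)$, which contains $E_n$. So its points are isolated in $E_n$.

(iii) Shrink $G$ to a dense $G_\delta$ set with dense complement, and keep only the pairs in $A$ with $K_p\subseteq G$. The resulting set is still analytic and not small. For these pairs, $K_p$ is meagre and $L_p$ is nowhere dense. Let $t\mapsto(p_t,y_t)$ be given by Lemma \ref{disjoint}. Put $W=\bigcup_tE_{p_t}$, and let $\pi(x)=t$ for $x\in E_{p_t}$. Each set $\bigcup_tK^i_{p_t}$ is compact. Hence $W$ is a $\sigma$-compact subset of $G$, and it is compact in the closed case.

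To see that $\pi$ is continuous, let $x_n\in E_{p_{t_n}}$ converge to $x\in E_{p_t}$. If $t'$ is a cluster point of $(t_n)$, then $x\in L_{p_{t'}}$ by continuity. Lemma \ref{disjoint} then gives $t'=t$.
\end{proof}

\subsection{Bounded variation and semi-continuity}\label{sep}
We now show that certain algorithms cannot see generic inputs at all. The use of uniqueness in Case 1 below is reminiscent of the generic oracle arguments of Blum and Impagliazzo \cite{BI}.

\begin{thm}\label{blind}
Suppose that one of the following holds.
\begin{itemize}
\item[1.] $\K$ is the class of closed sets and the oracle is $\Omega_b$.
\item[2.] $\K$ is the class of discrete sets and the oracle is $\Omega_C$.
\end{itemize}
If a node $c$ converges on all inputs in $\K$, then there is a comeagre $G\subseteq\Can$ such that $c[X]=c[\emptyset]$ for all $X\in\K$ with $X\sqsubseteq G$.
\end{thm}
\begin{proof}
Consider pairs $(c,\sigma)$ such that $\sigma$ is admissible and $c$ converges on $\sigma(E)$ for all $E\in\K$. Call such a pair \emph{stable} if there is a comeagre $G$ with $c[\sigma(E)]=c[\sigma(\emptyset)]$ for all $E\in\K$ with $E\sqsubseteq G$. Call it \emph{unstable} otherwise.

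\smallskip\noindent
\textbf{Claim.} \emph{If $(c,\sigma)$ is unstable, then there are a node $d$ and an admissible $\tau$ such that $c$ calls $d$ on input $\sigma\tau(E)$ for every $E\in\K$, and $(d,\sigma\tau)$ is unstable.}
\smallskip

The claim implies the theorem. Indeed, suppose $(c,\mathrm{id})$ is unstable. Starting from $(c^0,\sigma_0)=(c,\mathrm{id})$, the claim gives unstable pairs $(c^n,\sigma_n)$ with $\sigma_{n+1}=\sigma_n\tau_n$. Take $E_n$ as in Lemma \ref{subst}(ii), so that $E_0=\sigma_n(E_n)$ for all $n$. On the single input $E_0\in\K$, each $c^n$ then calls $c^{n+1}$. This contradicts the convergence of $c$ on $E_0$.

We prove the claim according to the form of $c$, which cannot be (C1).

\smallskip\noindent
\emph{Form} (C2). If $(c',\sigma)$ is unstable, take $d=c'$ and $\tau=\mathrm{id}$. Otherwise, let $G$ witness its stability and put $u=c'[\sigma(\emptyset)]$. The set
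\[
A=\{(p,y):c[\sigma(E_p)]\ne c[\sigma(\emptyset)]\},
\]
where $y\in\Can$ is a dummy, is analytic by Lemma \ref{analytic}. It is not small, because $(c,\sigma)$ is unstable. Apply Lemma \ref{subst}(iii) to $A$ and $G$ to obtain $\tau$. For every $E\in\K$ we have $\tau(E)\sqsubseteq G$. So, on input $\sigma\tau(E)$, the node $c$ calls $d=c''_u$ and returns its value. In particular $d[\sigma\tau(\{t\})]\ne d[\sigma\tau(\emptyset)]$ for all $t$, and $(d,\sigma\tau)$ is unstable.

\smallskip\noindent
\emph{Form} (C3). It suffices to show that some $(c_n,\sigma)$ is unstable. If all are stable, intersecting their witnesses gives a comeagre $G$ such that $g=\lambda n.c_n[\sigma(E)]$ is the same for all $E\sqsubseteq G$ in $\K$. Let $\pi$ be the map defining $\sigma$. Remove $\pi(g)$ from $G$ if it is defined and differs from $*$. For $E\sqsubseteq G$ we then have $g\in\sigma(E)$ if and only if $g\in\sigma(\emptyset)$. So $(c,\sigma)$ is stable for either choice of $J$, a contradiction.

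\smallskip\noindent
\emph{Form} (C4). Assume towards a contradiction that $(c_y,\sigma\tau)$ is stable for all $y$ and all admissible $\tau$. If $c_y[\sigma(\emptyset)]\ne0$ for some $y\in\Can$, then the stability of $(c_y,\sigma)$ implies that of $(c,\sigma)$. So there is no such $y$, and $c[\sigma(\emptyset)]=0$. The set
\[
A=\{(p,y):y\in\Can,\ c_y[\sigma(E_p)]\ne0\}
\]
is analytic by Lemma \ref{analytic}, and it is not small because $(c,\sigma)$ is unstable. Take $\tau$ and the continuous map $t\mapsto y_t$ from Lemma \ref{subst}(iii), and put
\[
Y(E)=\{y\in\Can:c_y[\sigma\tau(E)]\ne0\}\qquad(E\in\K).
\]
Every $Y(E)$ lies in the domain of the oracle. Also $Y(\emptyset)=\emptyset$ and $y_t\in Y(\{t\})$ for all $t$. Our stability assumption therefore gives the following, where $E$ ranges over $\K$.
\begin{itemize}
\item[(A)] For each $y\in\Can$, there is a comeagre $G$ with $y\notin Y(E)$ for all $E\sqsubseteq G$.
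\item[(B)] For each $t$ and each admissible $\rho$ with $\rho(\emptyset)=\{t\}$, there is a comeagre $G$ with $y_t\in Y(\rho(E))$ for all $E\sqsubseteq G$.
\end{itemize}
If $U\not\ni t$ is non-empty and clopen and $\theta:\Can\to U$ is a homeomorphism, then $\rho(E)=\{t\}\cup\theta(E)$ is admissible. Hence (B) yields:
\begin{itemize}
\item[(B$'$)] For each $t$ and each non-empty clopen $U\not\ni t$, there is $G$ comeagre in $U$ with $y_t\in Y(\{t\}\cup E)$ for all $E\in\K$ with $E\subseteq G$.
\end{itemize}
Below, $[w]$ is the set of elements of $\Can$ extending the finite string $w$. The sets to which we apply the Kuratowski--Ulam theorem are analytic by Lemma \ref{analytic}.

\smallskip\noindent
\emph{Case 1.} By (B$'$) and Kuratowski--Ulam, for comeagre many $(s,t)\in[0]\times[1]$, both $y_s$ and $y_t$ belong to $Y(\{s,t\})$. This set has at most one element, so $y_s=y_t$. By continuity, $y_s=y_t$ for all $(s,t)\in[0]\times[1]$. Thus $t\mapsto y_t$ has a constant value $y$. Then $y\in Y(\{t\})$ for all $t$, contrary to (A).

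\smallskip\noindent
\emph{Case 2.} Put $U_n=[0^n1]$ and $t^*=00\cdots$. For $\vec t\in\prod_nU_n$, the set $E_{\vec t}=\{t_n:n\in\N\}$ is discrete. Fix $n$ and $t_n$, and apply (B$'$) with $U=\Can\setminus U_n$. This shows that $y_{t_n}\in Y(E_{\vec t})$ for comeagre many $(t_m)_{m\ne n}$. By Kuratowski--Ulam, comeagre many $\vec t$ satisfy $y_{t_n}\in Y(E_{\vec t})$ for all $n$. By (A), comeagre many $\vec t$ satisfy $y_{t^*}\notin Y(E_{\vec t})$. Take $\vec t$ with both properties. Since $t_n\to t^*$, we have $y_{t_n}\to y_{t^*}$. So $Y(E_{\vec t})$ is not closed, a contradiction.
\end{proof}

\begin{cor}\label{chain}
We have $\Omega_b<\Omega_C<\Omega_{\bD}$ and $\Sup_{BV}<\Sup_{\mathrm{usco}}<\Sup_{B_1}$.
\end{cor}
\begin{proof}
The inequalities $\Omega_b\le\Omega_C\le\Omega_{\bD}$ are trivial. An algorithm as in Theorem \ref{blind} gives the same value on $\emptyset$ and on some singleton. Hence $\Omega_b$ does not decide emptiness for closed sets. Likewise, $\Omega_C$ does not decide it for discrete sets, which are $\bD^0_2$. Now apply Lemma \ref{dict}.
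\end{proof}

Since nodes may contain real parameters, these separations hold relative to any real. They also transfer to all operations known to be equivalent to $\Omega_b$ or $\Omega_C$. For example, the Jordan decomposition \cite{basic} does not compute the separating function of Urysohn's lemma \cite{open}.

\subsection{The Baire classes}\label{baire}
We first settle the step from Baire class 1 to Baire class 2.

\begin{thm}\label{b2}
We have $\Sup_{B_1}<\Sup_{B_2}$. If $V=L$, then $\Sup_{B_2}\equiv\exists^3$.
\end{thm}
\begin{proof}
By Lemma \ref{analytic}, a total function $\N\to\N$ computable in $\Omega_{\bS^0_2}$ and $\exists^2$ has a $\Sigma^1_1$ graph, and so is hyperarithmetical. By Lemma \ref{dict}, the same holds for $\Sup_{B_1}$. On the other hand, the infinite paths through a tree on $\N$ are coded by a $G_\delta$ subset of $\Can$, which $\exists^2$ computes from the tree. Hence $\Su^2\le\Omega_{\bP^0_2}\le\Sup_{B_2}$. As $\Su^2$ computes a non-hyperarithmetical real, the first assertion follows.

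The second follows the argument in \cite{unc}. By $\Pi^1_1$-uniformisation, every $\Sigma^1_2$ relation is the projection of a $\Pi^1_1$ relation with at most one witness in $\Can$. So $\Omega_b$ and $\Su^2$ together decide it. If $V=L$, there is a $\Sigma^1_2$ well-ordering of $\Can$. By Lemma \ref{least}, $\Omega_b$ and $\Su^2$ then decide emptiness for arbitrary sets. Both are computable in $\Sup_{B_2}$.
\end{proof}

By \emph{Solovay's model} we mean the $\ZFC$ model obtained from $L$ by the L\'evy collapse of an inaccessible cardinal to $\omega_1$. We work in this model until the end of the proof of Theorem \ref{sol}. Here `definable' means definable from a real and ordinals, and $Z$ is a recursively presented Polish space. We use the following facts from \cite{solovay}.
\begin{itemize}
\item[(F1)] For each real $a$ and each $\lambda<\omega_1$, the power set of $\lambda$ in $L[a]$ is countable. If $A\subseteq Z$ is non-empty and definable from $a$ and ordinals, then there are $\lambda<\omega_1$, a $\mathrm{Coll}(\omega,\lambda)$-name $\dot z\in L[a]$, and a condition $q_0$ such that $\dot z[g]\in A$ for every $L[a]$-generic $g$ extending $q_0$.
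\item[(F2)] If $R\subseteq\Can\times\N^\N$ is definable and all its sections are non-empty, then there is a Borel function $\psi$ with $R(t,\psi(t))$ for comeagre many $t$.
\end{itemize}
The next lemma is a form of Solecki's covering theorem \cite{solecki} for this model, and we claim no novelty for it. Smallness is as defined before Lemma \ref{disjoint}.

\begin{lem}\label{cover}
Every definable $A\subseteq Z$ that is not small has an analytic subset that is not small.
\end{lem}
\begin{proof}
Every small set is covered by countably many closed small sets, namely sets $\{z:K^i_z\cap F\ne\emptyset\}$ with $F$ closed and nowhere dense. Let $a$ be a real from which, with ordinals, $A$ and the maps $z\mapsto K^i_z$ are definable. Remove from $A$ the countably many closed small sets coded in $L[a]$. The remainder $A_0$ is non-empty and definable from $a$ and ordinals. Apply (F1) to $A_0$.

The $L[a]$-generic $g$ extending $q_0$ form a non-empty $G_\delta$ subset $T$ of the Polish space $\lambda^\omega$, and $g\mapsto\dot z[g]$ is continuous on $T$. Its image is thus an analytic subset of $A_0$. For $q$ extending $q_0$, let $C_q$ be the closure of $\{\dot z[g]:q\subseteq g\in T\}$. A basic open set meets $C_q$ if and only if some extension of $q$ forces $\dot z$ into it. Hence $C_q$ is coded in $L[a]$. As $C_q$ meets $A_0$, it is not small.

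If the image of $T$ were covered by countably many closed small sets, the Baire category theorem in $T$ would place some $C_q$ inside one of them. So the image is not small.
\end{proof}

\begin{thm}\label{sol}
In Solovay's model, $\Omega_{\bS^0_\xi}\not\le\Omega_{\bP^0_\xi}$ for $2\le\xi<\omega_1$. Consequently, $\Sup_{B_\alpha}<\Sup_{B_{\alpha+1}}$ for $1\le\alpha<\omega_1$.
\end{thm}
\begin{proof}
The second assertion follows from the first, because Lemma \ref{dict} gives $\Sup_{B_\alpha}\le\Omega_{\bP^0_{\alpha+1}}$ and $\Omega_{\bS^0_{\alpha+1}}\le\Sup_{B_{\alpha+1}}$. For the first, we prove the conclusion of Theorem \ref{blind} for $\K=\bS^0_\xi$ and the oracle $\Omega_{\bP^0_\xi}$.

Now call a substitution \emph{admissible} if it maps $\K$ into $\K$. Fix a universal $\bS^0_\xi$ set $V\subseteq\N^\N\times\Can$. A \emph{presentation} is now any tuple $p=(u_p,K^0_p,K^1_p,\dots)$ in $\N^\N\times\mathbf K^\N$. It presents $E_p=V_{u_p}\cap K_p$, and we put $L_p=\emptyset$. For $E\in\K$, we have $E\sqsubseteq G$ if and only if $E$ has a presentation $p$ with $K_p\subseteq G$.

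We check Lemma \ref{subst} in this setting, with `definable' in place of `analytic'. Item (i) is trivial. For (ii), the sets $E_n=\bigcup_{m\ge n}\tau_n\cdots\tau_m(\emptyset)$ work, as $\K$ is closed under countable unions.

For (iii), shrink $G$ and $A$ as before, and then apply Lemmas \ref{cover} and \ref{disjoint}. We obtain a continuous map $t\mapsto(p_t,y_t)\in A$ such that the sets $K_{p_t}\subseteq G$ are pairwise disjoint. The set $W_i=\bigcup_tK^i_{p_t}$ is compact. The map $\pi_i:W_i\to\Can$ sending $K^i_{p_t}$ to $t$ has closed graph, and so is continuous. Put
\[
\tau(E)=\bigcup_{t\in E}E_{p_t}=\bigcup_i\{x\in W_i:\pi_i(x)\in E\text{ and }(u_{p_{\pi_i(x)}},x)\in V\}.
\]
The second expression shows that $\tau$ is a substitution preserving $\bS^0_\xi$. Also $\tau(\Can)\subseteq\bigcup_iW_i\subseteq G$, as required.

The two sets $A$ in the proof of Theorem \ref{blind} are definable, because nodes and substitutions are coded by reals. That proof therefore goes through, without Lemma \ref{analytic}, up to and including (A) and (B). It remains to derive a contradiction from these two statements.

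The substitution $\rho(E)=E\cup\{t\}$ is admissible: let $\pi$ send $t$ to $*$ and fix all other points. So, by (A) and (B), for each $t$ there is a dense $G_\delta$ set $G_t$ such that
\begin{equation}\label{last}
y_t\notin Y(E)\quad\text{and}\quad y_t\in Y(E\cup\{t\})\qquad\text{for all }E\in\K\text{ with }E\sqsubseteq G_t.
\end{equation}
This is a definable condition on $t$ and a code for $G_t$. By (F2), we may choose such codes in a Borel way on a comeagre Borel set $D$. The Borel relation $\{(t,s):t\in D,\ s\in G_t\}$ is comeagre by Kuratowski--Ulam. Mycielski's theorem gives a Cantor set $P\subseteq D$ with $P\setminus\{t\}\subseteq G_t$ for all $t\in P$.

Choose $E\subseteq P$ that is $\bS^0_\xi$ but not $\bP^0_\xi$. For $t\in P$, the set $P\setminus\{t\}$ is $\sigma$-compact, so $E\setminus\{t\}\sqsubseteq G_t$. Applying \eqref{last} to $E\setminus\{t\}$ gives
\[
E=\{t\in P:y_t\in Y(E)\}.
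\]
But $Y(E)$ is $\bP^0_\xi$ and $t\mapsto y_t$ is continuous. Hence $E$ is $\bP^0_\xi$, a contradiction.
\end{proof}

Theorem \ref{main} now follows. Item (1) comes from Theorems \ref{six} and \ref{two} with Lemma \ref{dict}. Item (2) comes from Corollary \ref{chain} and Theorems \ref{b2} and \ref{six}(b); its first inequality is in \cite{abyss}. Item (3) comes from Theorems \ref{b2} and \ref{sol}.

\begin{rem}[Representations]\label{rep}
In \cite[Theorem 2.10]{abyss}, a Baire 2 function comes with a sequence of Baire 1 functions converging to it. The corresponding supremum functional lies between $\Sup_{B_1}$ and $\Sup_{B_2}$. It still computes $\Su^2$, because the $G_\delta$ set in the proof of Theorem \ref{b2} is given as a decreasing intersection of open sets. Hence it too is strictly above $\Sup_{B_1}$, equivalent to $\exists^3$ under $V=L$, and strictly below $\exists^3$ in Solovay's model.
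\end{rem}

\begin{rem}[Explaining the hierarchy]
The proofs have a common pattern. If an algorithm notices generic inputs, then either it diverges on some input, or a call to the oracle contains a copy $t\mapsto y_t$ of the input. Such a copy violates the promise made to the oracle.

Two features of the argument cannot be dropped. The class of inputs must be closed under the limits in Lemma \ref{subst}(ii): the finite sets are not, and $\Omega_b$ does decide their emptiness. Some regularity of the computations is also needed. By the proof of Theorem \ref{b2}, under $V=L$ the single extra oracle $\Su^2$ makes every functional from $\Sup_{BV}$ upwards in Theorem \ref{main}(2) equivalent to $\exists^3$.
\end{rem}

\end{document}
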